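\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\g}{\gamma}
\newcommand{\Go}{G^\circ}
\newcommand{\go}{\gamma^\circ}

\title{The largest hole left by a supercritical self-avoiding walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Since the work of Flory, the self-avoiding walk has been the standard lattice model of a polymer; see \cite{MS}. The number $c_n$ of $n$-step self-avoiding walks from the origin of $\Z^d$ satisfies $c_n^{1/n}\to\mu$, where $\mu$ is the \emph{connective constant}. This paper concerns walks confined to a domain, as in \cite{LSW}.

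Let $\DD$ be the open unit ball of $\mathbb R^d$, $d\ge2$, and let $a\ne b$ be points of its boundary. Put $\DD_\delta=\DD\cap\delta\Z^d$, and let $a_\delta,b_\delta$ be sites of $\DD_\delta$ nearest to $a,b$. Given $x>0$, sample a self-avoiding walk $\g_\delta$ from $a_\delta$ to $b_\delta$ in $\DD_\delta$ according to
\[
\PP(\g)=\frac{x^{|\g|}}{Z_\delta(x)},
\]
where $|\g|$ is the number of edges. For $x<1/\mu$ long walks are suppressed. For $x=1/\mu$ the planar scaling limit is conjectured to be $\mathrm{SLE}_{8/3}$ \cite{LSW}. We assume throughout that $x>1/\mu$. Two earlier lines of work on this regime are relevant here.

\paragraph{The free energy.} For walks crossing a cube, the logarithm of the partition function is asymptotic to a positive multiple of the volume, by results of Whittington and Guttmann \cite{WG} and Madras \cite{Mad}. For $d=2$ and $x=1$, the error is known to be at most of the order of the perimeter \cite{BGJ,Whi}. In our setting the \emph{free energy} is
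\begin{equation}\label{eq:f}
f=f(x)=\lim_{\delta\to0}\frac{\log Z_\delta(x)}{|\DD_\delta|}.
\end{equation}
We shall see that this limit exists, is positive, and does not depend on $a$ and $b$.

\paragraph{The holes.} For an integer $\xi\ge1$, let $\Gamma_\delta^\xi$ be the set of sites at graph distance less than $\xi$ from $\g_\delta$. Let $M_\delta^\xi$ be the largest cardinality of a component of $\DD_\delta\setminus\Gamma_\delta^\xi$. Duminil-Copin, Kozma and Yadin \cite[Theorem 1]{DKY} proved that, for some $\xi=\xi(x)$ and $c=c(x)$,
\[
\PP\big(M_\delta^\xi\le c\log(1/\delta)\big)\longrightarrow1 .
\]
Their proof is written for $d=2$, with an indication of the changes needed in higher dimensions. Betz, Sch\"afer and Taggi \cite{BST} adapted it to interacting polygons. To our knowledge, the bound itself has not been sharpened.

\medskip
We improve this theorem in two ways. The first result identifies the optimal constant, together with the sign and order of the correction.

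\begin{theorem}\label{thm:sharp}
Let $d\ge2$ and $x>1/\mu$. There is $\xi_0=\xi_0(d,x)$ such that for every $\xi\ge\xi_0$ there are $c,C>0$ for which, with probability tending to one as $\delta\to0$,
\[
c\Big(\log\frac1\delta\Big)^{1-1/d}\ \le\ \frac d{f(x)}\log\frac1\delta-M_\delta^\xi\ \le\ C\Big(\log\frac1\delta\Big)^{1-1/d}.
\]
In particular, $M_\delta^\xi/\log(1/\delta)\to d/f(x)$ in probability.
\end{theorem}

Thickening the walk hides all narrow corridors. Thus neither \cite{DKY} nor Theorem~\ref{thm:sharp} rules out a path of unvisited sites running across the disk. The second result shows that in the plane no thickening is needed, in the whole supercritical phase. Note that $\Gamma_\delta^1$ is the walk itself.

\begin{theorem}\label{thm:bare}
Let $d=2$ and $x>1/\mu$. There is $C=C(x)$ such that for every $\varepsilon>0$, with probability tending to one, the largest component of $\DD_\delta\setminus\g_\delta$ satisfies
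\[
\Big(\frac2{f(x)}-\varepsilon\Big)\log\frac1\delta\ \le\ M_\delta^1\ \le\ C\log\frac1\delta .
\]
The upper bound remains true if diagonal neighbors are regarded as adjacent.
\end{theorem}

One might hope to combine the two theorems by taking $\xi_0=1$ in the first. This is false in general.

\begin{proposition}\label{prop:strict}
Let $d=2$ and $x\ge70$. There is $\varepsilon>0$ such that, with probability tending to one, $M_\delta^1\ge(2/f(x)+\varepsilon)\log(1/\delta)$.
\end{proposition}

We do not determine the constant for $\xi<\xi_0$; see Section~\ref{sec:questions}.

As in \cite{DKY}, a hole is unlikely because of the weight gained by filling it. There it is filled with polygons in boxes of a fixed size, which loses a fraction of the free energy. Our main tool is a sewing lemma. It turns any system of paths into a single walk by modifications near a connected set containing the loose ends. A planar precursor, for the boundary of a square, is in \cite{BGJ}. With Shearer's entropy inequality, the lemma lets us fill a region of any shape with the full free energy, at a cost proportional to its boundary. It also lets us empty a cube.

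Narrow corridors need a different argument. A planar corridor can be pinched in many places, and the pinches can be recognized afterwards because they separate its two ends. We then count local modifications, in the spirit of Kesten's pattern theorem \cite{Kes}.

\section{Systems of paths in a finite set}

From now on we work on $\Z^d$. Distances are $\ell^1$ distances, and $A^r$ is the set of sites within distance $r$ of $A$. We write $\partial V$ for the set of sites of $V$ with a neighbor outside $V$. A set is \emph{$*$-connected} if it is connected by steps of $\ell^\infty$ length one. An edge is \emph{in} $V$ if both its endpoints are. Unless indicated otherwise, the positive constants $c,C$ depend only on $d$ and $x$, and may change from line to line.

A \emph{path system} is a finite set of edges forming vertex-disjoint self-avoiding paths. Its \emph{ends} are its sites of degree one. For finite $V$, let $\cF(V)$ be the set of path systems in $V$ whose ends all lie in $\partial V$, the empty system included. Put
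\[
Y(V)=\sum_{F\in\cF(V)}x^{|F|},\qquad \Lambda_n=\{1,\dots,n\}^d .
\]

\begin{proposition}\label{prop:Y}
The limit $f=\lim_n n^{-d}\log Y(\Lambda_n)$ exists and is positive. For every finite $V$ and every $n$,
\begin{equation}\label{eq:Y}
Y(V)\ge e^{f|V|-C|\partial V|},\qquad Y(\Lambda_n)\le e^{fn^d+Cn^{d-1}} .
\end{equation}
\end{proposition}

We take this as the definition of $f$, and check \eqref{eq:f} in Section~\ref{sec:main}. The proof uses the following lemma.

\begin{lemma}[Sewing]\label{lem:sew}
There is $R=R(d)$ with the following property. Let $A$ be finite and connected, and let $a,b\notin A^R$ be distinct sites. Let $F$ be a finite set of edges in which $a$ and $b$ have degree one and all other sites outside $A$ have degree zero or two. Suppose that every component of $F$ meets $A$. Then $F$ can be turned into a self-avoiding walk from $a$ to $b$ by changing only edges in $A^R$.
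\end{lemma}

There are at most $C|A|$ edges in $A^R$. Hence, for fixed $A$, \emph{sewing is at most $e^{C|A|}$-to-one and changes the weight $x^{|F|}$ by a factor of at most $e^{C|A|}$}.

To prove the lemma, we add to $\Z^d$ an auxiliary edge $ab$ and allow path systems to contain it. The basic move pushes ends off a sphere without creating a cycle.

\begin{lemma}\label{lem:push}
Let $r=6d$, and suppose that the ball $\{z\}^r$ contains neither $a$ nor $b$. By changing only edges in this ball, any path system can be turned into a path system with no end at distance exactly $r$ from $z$.
\end{lemma}

\begin{proof}
Take $z=0$ and delete all edges in the ball. Let $T$ be the set of ends at distance $r$ from $0$. Let $W$ be the sphere of radius $r-1$, which is now unused. We shall add one edge from each $t\in T$ to $W$.

Introduce an extra node for each path of the system. Send two units of flow out of each $t\in T$: an amount $1/2$ to the node of its path, and $3|t_i|/(2r)$ to $t-\operatorname{sgn}(t_i)e_i$ for each $i$ with $t_i\neq0$. Each extra node receives at most $1$, and each $w\in W$ receives at most
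\[
\frac3{2r}\sum_{i=1}^d(|w_i|+2)=\frac{3(r-1+2d)}{2r}\le2 .
\]
By the integrality theorem for network flows, there is an integer flow on the same arcs satisfying the same constraints. Its part between $T$ and $W$ is a bipartite multigraph $H$ of maximal degree at most two. Every $t\in T$ has positive degree in $H$, and
\begin{equation}\label{eq:one}
\text{each path of the system has at most one end of degree one in $H$.}
\end{equation}

Consider a component of $H$ which is a cycle (possibly a double edge), or a path with an endpoint in $W$. It has a matching covering its sites in $T$, and we add this matching to the system. Every other component is a path $t_0w_1t_1\cdots w_kt_k$ with $k\ge1$ and $t_j\in T$.

First treat all components with $k=1$, by adding $t_0w_1$ and $w_1t_1$. A cycle created in this way would contain an old path with both ends of degree one in $H$, contrary to \eqref{eq:one}.

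Then treat the components with $k\ge2$, one at a time. The three ends $t_0,t_1,t_2$ cannot all belong to one path of the current system. So for some $i\in\{1,2\}$, the ends $t_{i-1}$ and $t_i$ belong to different paths. Join them through $w_i$. Add $t_jw_{j+1}$ for $j<i-1$, and $t_jw_j$ for $j>i$. No cycle is created, and eventually every site of $T$ has degree two.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sew}]
Assume that $0\in A$. Put $L=(2r+1)^d$, $Q=[-L,L]^d$ and $R=dL+r$.

\emph{Step 1: Making room.} Add the auxiliary edge to $F$. Delete all edges touching $A$ and all edges in $Q$. Since every component met $A$, the result is a path system. Its ends lie in the connected set $B=(A^1\setminus Q)\cup\partial Q$.

\emph{Step 2: Sweeping.} Let $I$ be the segment from $-Le_1$ to $0$. Take a spanning tree of $B\cup I$ rooted at $0$. Apply Lemma~\ref{lem:push} at each site $z\ne0$ of the tree, treating children before parents. The move at $z$ does not affect ends outside $\{z\}^r$. It leaves the other ends in $\{z\}^{r-1}$, hence within distance $r$ of the parent of $z$. Thus at every stage each end is within distance $r$ of an untreated site. Finally all ends lie in $\{0\}^r$.

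\emph{Step 3: Closing.} The box $\Pi=[-r,L-r-2]\times[-r,r]^{d-1}$ contains $\{0\}^r$ and is disjoint from $B^r$. Every edge of the system touching $\Pi$ was therefore created by a move centered on $I$, and lies in $I^r$. Delete all edges touching $\Pi$. Now $\Pi$ is unused, and all ends lie in $\{-r-1\}\times[-r,r]^{d-1}$.

Extend every end by one step in direction $e_1$, into the next layer of $\Pi$. If there are at least two paths, take a closest pair of ends belonging to different paths, and join them by a geodesic in that layer. The geodesic contains no third end, since such an end would form a closer admissible pair with one of the two. Repeat in successive layers, of which there are more than there are paths. When one path remains, join its two ends in the next layer. We obtain a single cycle containing the auxiliary edge, and we remove that edge. All changes took place in $A^R$.
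\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Y}]
Define $f$ as a $\limsup$, so that $0\le f\le d\log(1+x)$.

\emph{Step 1: The lower bound.} For a random edge set $F$, write $\Phi(F)=\mathrm H(F)+\mathbb E|F|\log x$, where $\mathrm H$ is the Shannon entropy. By Jensen's inequality, $\Phi(F)$ is at most the logarithm of the total weight of the possible values of $F$. Equality holds when the law of $F$ is proportional to the weight.

Sample $F\in\cF(\Lambda_n)$ proportionally to its weight. Let $F_z$ consist of its edges $\{v,v+e_i\}$ with $v\in V+z$. Each lattice edge is of this form for exactly $|V|$ values of $z$. Shearer's inequality \cite{CGFS} says that if each coordinate of a random vector belongs to $k$ members of a family of index sets, then the entropies of the corresponding subvectors sum to at least $k$ times the total entropy. Hence
\[
|V|\log Y(\Lambda_n)\le\sum_z\Phi(F_z).
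\]
If $V+z\subset\Lambda_n\setminus\partial\Lambda_n$, then $F_z$ consists of an element of $\cF(V+z)$ and some edges leaving $V+z$. In this case $\Phi(F_z)\le\log Y(V)+C|\partial V|$. There are at most $n^d$ such $z$, and the others contribute $O_V(n^{d-1})$. Dividing by $n^d$ and taking the $\limsup$ gives the first bound in \eqref{eq:Y}. Applied to cubes, this bound shows that the limit exists.

\emph{Step 2: The upper bound.} Tile $\Lambda_{kn}$ by $k^d$ translates of $\Lambda_n$, and choose an element of $\cF$ in each. Let $A$ be the union of the boundaries of the tiles. Attach straight segments of length $R+1$ to two opposite faces of $\Lambda_{kn}$, and sew along $A$. This produces a walk crossing a cube of side $kn+2R+2$, so
\[
Y(\Lambda_n)^{k^d}\le e^{Ck^dn^{d-1}}\,Y(\Lambda_{kn+2R+2}).
\]
Letting $k\to\infty$ gives the second bound.

\emph{Step 3: Positivity.} A bridge is a self-avoiding walk from $0$ whose first coordinate is positive after time zero and is maximal at the last time. Bridges have exponential growth rate $\mu$ \cite{HW}. Since $x\mu>1$, there are $m$ and $(h,y)\in\Z\times\Z^{d-1}$ such that the $m$-step bridges ending at $(h,y)$ have total weight $w>1$. The same holds for $(h,-y)$. Concatenating $2k$ bridges of these two kinds alternately gives a walk from $0$ to $2khe_1$ within distance $2m$ of the axis. Place such walks in disjoint tubes crossing $\Lambda_n$, where $n=2kh+1$. Then $\log Y(\Lambda_n)\ge2k\lfloor n/(4m+1)\rfloor^{d-1}\log w$, so $f>0$.
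\end{proof}

\section{Proof of the main results}\label{sec:main}

We first use sewing to estimate the probability that a region is unvisited. This gives the lower bounds on the largest hole. The upper bounds come from Theorem~\ref{thm:tail} below, which is proved by two Peierls arguments.

Rescale by $N=1/\delta$, which is always assumed large, and drop the subscript $\delta$. Put
\[
G=\{v\in\Z^d:\|v\|_2<N\},\qquad \Go=\{v\in\Z^d:\|v\|_2<N-R-d\}.
\]
The sites $a,b$ have norm at least $N-\sqrt d$. Thus $(\Go)^R\subset G\setminus\{a,b\}$, and we may sew along any connected subset of $\Go$. Let $\go$ be the set of sites of $\g$ in $\Go$.

\begin{theorem}\label{thm:tail}
Let $x>1/\mu$. For $N$ large and all $s\ge1$, the following hold.
\begin{enumerate}
\item[(i)] If $d\ge2$ and $\xi\ge\xi_0(d,x)$, then
\[
\PP(M^\xi\ge s)\le C_\xi N^d\exp\big(-fs-s^{1-1/d}\big)+e^{-cN^d}.
\]
\item[(ii)] If $d=2$, then
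\[
\PP(G\setminus\g\text{ has a $*$-component with at least $s$ sites})\le CN^2e^{-cs}.
\]
\end{enumerate}
\end{theorem}

We start with the geometric facts that we need. Call a nonempty set $V\subset G$ \emph{solid} if $V$ and $\Z^d\setminus V$ are connected. Let $\partial^+V$ be the set of sites of $G\setminus V$ adjacent to $V$.

\begin{lemma}\label{lem:geom}
There are constants $C_0,C_1$ such that the following hold.
\begin{enumerate}
\item[(a)] Any two sites of $G$, or of $\Go$, are joined within that set by a geodesic of $\Z^d$.
\item[(b)] Every site of $G\setminus\Go$ is within distance $C_0$ of both $\Go$ and $\Z^d\setminus G$.
\item[(c)] There are at most $N^de^{Cp}$ solid sets $V$ with $|\partial V|=p$. For each of them, $|V\setminus\Go|\le Cp$, and there is a connected $A\subset\Go$ with $|A|\le Cp$ and
\[
\partial(V\cap\Go)\subset(\partial V)^{C_0+1}\cap\Go\subset A .
\]
\item[(d)] Every $V\subset G$ satisfies $|\partial V|\le C_1(|\partial^+V|+|V|/N)$.
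\item[(e)] If $d=2$ and $N$ is large in terms of $m$, then every site of $\Go$ is within distance one of an $m\times m$ square of sites of $\Go$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), pass through the point closest to the origin in the box spanned by the two sites. For (b), move along the largest coordinate; each step changes the Euclidean norm by at least $1/(2\sqrt d)$.

For (c), the edges leaving $V$ form a minimal cutset, and unit squares generate the cycle space of $\Z^d$. By \cite[Lemma 1]{Tim}, any partition of this cutset into two nonempty parts has a unit square meeting both. So $\partial V$ is $*$-connected. It determines $V$, whose complement is the infinite component of $\Z^d\setminus\partial V$. The count follows from the usual exponential bound on lattice animals. By (b), $V\setminus\Go\subset(\partial V)^{C_0}$, which gives the volume bound and the first inclusion. Again by (b), the set $(\partial V)^{C_0+1}\cap\Go$ is connected by jumps of length at most $2C_0+d$. To get $A$, join all its pairs of sites within that distance by geodesics in $\Go$.

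For (d), it suffices to count the sites $v\in V$ with $\|v\|_2\ge N-1$. From each, draw the segment along which its largest coordinate moves to zero. This segment lies in $G$ and has length at least $cN$. It either lies in $V$ or meets $\partial^+V$. By the estimate used for (b), each site lies on at most $C$ of these segments, and (d) follows.

Statement (e) is clear for sites $y$ with $\|y\|_2\le N/2$. Otherwise assume by symmetry that $y_2\ge y_1\ge0$, and take $\{y-(i,j):0\le i<m,\ 1\le j\le m\}$.
\end{proof}

We can now verify \eqref{eq:f}. Take any element of $\cF(\Go)$, add shortest paths in $G$ from $a$ and $b$ to $\Go$, and sew along the set given by (c) for $V=\Go$. By \eqref{eq:Y},
\[
Z\ge e^{f|G|-CN^{d-1}}.
\]
Conversely, tile $\Z^d$ by cubes of side $n$, and restrict the walk to the tiles contained in $\Go$. This gives $Z\le Y(\Lambda_n)^{|G|/n^d}\exp(CN^d/n+CnN^{d-1})$. Letting $N\to\infty$ and then $n\to\infty$ proves \eqref{eq:f}. Walks avoiding $\Go$ have total weight at most $e^{CN^{d-1}}$, so we also obtain
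\begin{equation}\label{eq:enter}
\PP(\go=\emptyset)\le e^{-cN^d}.
\end{equation}

Write $\PP^U$ for the law of $\g$ conditioned on the states of all edges not in $U$. Bounds on $\PP^U$ are uniform in these states.

\begin{proposition}\label{prop:fill}
\begin{enumerate}
\item[(a)] Let $V,A\subset\Go$, with $A$ connected and $\partial V\subset A$. If $U\supset V\cup A^R$, then
\[
\PP^U(\g\text{ avoids $V$ and meets $A$})\le e^{-f|V|+C|A|}.
\]
\item[(b)] Let $\Lambda\subset\Go$ be a cube of side $n$, let $\Lambda'=\Lambda\setminus(\partial\Lambda)^R$, and let $\cG\subset\cF(\Lambda)$ have total weight $Y(\cG)$. Let $E_\Lambda$ be the event that $\g$ visits the same sites of $\Lambda'$ as some member of $\cG\cup\{\emptyset\}$. Then
\[
\PP^{\Lambda^R}(E_\Lambda)\ge Y(\cG)\,e^{-fn^d-Cn^{d-1}}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Take $\g$ in the event and $F\in\cF(V)$. The union $\g\cup F$ determines both, and can be sewn along $A$. The resulting walk agrees with $\g$ on edges not in $U$. Summing weights shows that $Y(V)$ times the probability is at most $e^{C|A|}$. Now use \eqref{eq:Y}.

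(b) Suppose that $\g$ meets $\Lambda$, and let $F\in\cF(\Lambda)$ be its set of edges in $\Lambda$. For $F'\in\cG$, sew $(\g\setminus F)\cup F'$ along $\partial\Lambda$ to get a walk $\g'\in E_\Lambda$. The map $(\g,F')\mapsto(\g',F)$ is at most $e^{Cn^{d-1}}$-to-one, and changes the product of the weights by at most such a factor. Hence
\[
Y(\cG)\,\PP^{\Lambda^R}(\g\text{ meets }\Lambda)\le e^{Cn^{d-1}}Y(\Lambda)\,\PP^{\Lambda^R}(E_\Lambda).
\]
The same inequality holds for the event that $\g$ avoids $\Lambda$, since this event is contained in $E_\Lambda$. Add the two inequalities and use \eqref{eq:Y}.
\end{proof}

For $n=o(N)$, the set $\Go$ contains $c(N/n)^d$ cubes of side $n$ with disjoint $R$-neighborhoods. Use a translate of $\cG$ in each, and let $q$ be the lower bound in (b). Successive conditioning gives
\begin{equation}\label{eq:trials}
\PP(\text{no $E_\Lambda$ occurs})\le\exp\big(-cq(N/n)^d\big).
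\end{equation}

\begin{proof}[Proof of Theorems~\ref{thm:sharp} and~\ref{thm:bare} given Theorem~\ref{thm:tail}]
The upper bounds on the largest hole follow by taking $s=\frac df\log N-c(\log N)^{1-1/d}$ in (i) with $c$ small, and $s=C\log N$ in (ii) with $C$ large.

For the lower bounds, let $\xi\ge1$ be arbitrary. Take $\cG=\{\emptyset\}$ and $n=\lfloor(\frac df\log N)^{1/d}\rfloor-C'$. If the integer $C'$ is large enough, then $q\ge N^{-d}e^{n^{d-1}}$, so \eqref{eq:trials} tends to zero. Thus with probability tending to one some $\Lambda'$ is unvisited. In that case
\[
M^\xi\ge(n-2R-2-2\xi)^d\ge\frac df\log N-C_\xi(\log N)^{1-1/d}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail}(i)]
For solid $V$, let $E_V$ be the event that $\go$ avoids $V$ and meets $(\partial V)^\xi$.

\emph{Step 1: The cost of a solid set.} Let $p=|\partial V|$. Choose a visited site of $(\partial V)^\xi\cap\Go$, in at most $C_\xi p$ ways. Join it to the set $A$ of Lemma~\ref{lem:geom}(c) by a geodesic in $\Go$ of length at most $\xi+C_0$. Proposition~\ref{prop:fill}(a), applied to $V\cap\Go$ and this enlarged set, gives $\PP(E_V)\le C_\xi e^{-f|V|+Cp}$. Therefore
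\begin{equation}\label{eq:solid}
\sum_{V\text{ solid}:\ |\partial V|=p,\ |V|\ge t}\PP(E_V)\le C_\xi N^de^{-ft+C_2p},
\end{equation}
where $C_2$ does not depend on $\xi$. Put $\lambda=2C_1(C_2+2)/f$. Choose an integer $\ell$ with $(1+1/\lambda)^{\ell-1}>(2\ell+1)^d$, and set $\xi_0=\ell+C_0+2$.

\emph{Step 2: Enlarging the hole.} Suppose that $\go\ne\emptyset$ and $M^\xi\ge s$. We claim that $E_V$ occurs for some solid $V$ with
\begin{equation}\label{eq:gain}
|V|\ge s+\lambda|\partial^+V|.
\end{equation}
The set of sites of $G$ at distance at least $\xi$ from $\go$ has a component $S$ with $|S|\ge s$. The distance from $S$ to $\go$ is exactly $\xi$. Put $S_j=S^j\cap G$ and $g(j)=|S_j\setminus S|$. By Lemma~\ref{lem:geom}(a), $S_j$ is connected, $g(1)\ge1$, and $g(\ell)\le(2\ell+1)^dg(1)$. By the choice of $\ell$, some $1\le j<\ell$ satisfies $\lambda(g(j+1)-g(j))\le g(j)$. So $S_j$ satisfies \eqref{eq:gain}.

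Let $V$ be the union of $S_j$ and the finite components of its complement. Then $V$ is solid and $\partial^+V\subset\partial^+S_j$, so $V$ satisfies \eqref{eq:gain} too. From any site of $\go$ we can follow $\g$ until it leaves $\Go$. With Lemma~\ref{lem:geom}(b), this shows that $(\go)^{C_0+1}\cup(\Z^d\setminus G)$ is connected. This infinite set avoids $S_j$, because $\xi-j>C_0+1$. Hence it avoids $V$. Finally, a geodesic from $S$ to $\go$ meets $\partial V$. So $E_V$ occurs.

\emph{Step 3: Summation.} The Loomis--Whitney inequality gives $p=|\partial V|\ge|V|^{1-1/d}$. By Lemma~\ref{lem:geom}(d), either $p\le2C_1|\partial^+V|$ or $p\le2C_1|V|/N$.

In the first case $f|V|\ge fs+(C_2+2)p$ by \eqref{eq:gain}. By \eqref{eq:solid}, these sets contribute at most $C_\xi N^de^{-fs}\sum_{p\ge s^{1-1/d}}e^{-2p}$. In the second case $|V|\ge(N/2C_1)^d$ and $p\le CN^{d-1}$, so these sets contribute at most $e^{-cN^d}$. Together with \eqref{eq:enter}, this proves (i).
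\end{proof}

\paragraph{Pinching a corridor.} For the rest of this section $d=2$. The site $a$ has a neighbor $a^*\notin G$. Otherwise the boundary point to which $a$ is nearest would lie in $a+[-\frac12,\frac12]^2$, hence in the convex hull of four points of the open disk.

The \emph{wall} of $\g$ is the connected graph formed by $\g$, the edge $aa^*$, and all edges in $\Z^2\setminus G$. Its sites are called \emph{occupied}. The other sites, which are the unvisited sites of $G$, are called \emph{vacant}.

Fix two faces $u,v$ of $\Z^2$, each with a corner in $G$. For a closed walk, let $\chi\in\Z/2\Z$ be the sum of its winding numbers around $u$ and $v$. Equivalently, $\chi$ is the parity of the number of its crossings with any dual path from $u$ to $v$. Every cycle of the wall avoids the connected set $G$, and therefore has $\chi=0$.

An \emph{arc} is a lattice walk, not necessarily self-avoiding, with occupied endpoints. Its \emph{parity} is the value of $\chi$ obtained by closing it with a path in the wall. This does not depend on the path chosen. Parities add under concatenation, and arcs in the wall are even. A \emph{gate} is an odd arc of length one.

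A \emph{flip} takes one edge, or two consecutive edges, of $\g$ on the boundary of a face other than $u,v$, and replaces them by the rest of that boundary. It is allowed when the new sites are vacant. A flip alters a closing path by at most the boundary of this face. Hence
\begin{equation}\label{eq:flip}
\text{a flip preserves the parity of each arc whose endpoints stay occupied.}
\end{equation}

\begin{lemma}\label{lem:pinch}
Let $\sigma$ be an odd arc of length at most $m\le N/2$, at distance more than $4m$ from $a$, $b$ and the corners of $u$ and $v$. Then some sequence of flips, at faces with a corner on $\sigma$, produces a walk with a gate in the neighborhood $\sigma^2$.
\end{lemma}

\begin{proof}
Call an arc $\tau=(\tau_0,\dots,\tau_k)$ \emph{admissible} for the current walk if it is odd, $k\le m$, it lies in $\sigma^1$, and its interior sites lie on $\sigma$. Such an arc cannot be closed in the wall within distance $3m$ of $\tau_0$, since the resulting closed walk would surround neither $u$ nor $v$. This has two consequences.
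\begin{enumerate}
\item[(1)] The endpoints of $\tau$ are not joined by an edge of the walk.
\item[(2)] The endpoints of $\tau$ are not both outside $G$.
\end{enumerate}
For (2), move both endpoints $2m$ steps outwards in the direction of the largest coordinate of $\tau_0$, and join them there by a geodesic. If both endpoints were outside $G$, this whole path would be too.

Take a shortest admissible arc $\tau$, with $\tau_k\notin G$ if there is such a choice. If $k=1$, we have a gate. Suppose that $k\ge2$. The interior sites of $\tau$ are vacant, since otherwise we could split $\tau$ and keep an odd part. It suffices to find either a gate, or a flip after which $(\tau_1,\dots,\tau_k)$ is admissible.

Put $p=\tau_1$. Call a neighbor $s$ of $p$ a \emph{start} if $(s,\tau_1,\dots,\tau_k)$ is admissible. By (2) and the choice of $\tau$, every start lies on the walk. Begin with $s=\tau_0$. Since $p$ is vacant, one of the two edges of the walk at $s$, say $st$, is perpendicular to $sp$. Let $q=t+p-s$ be the fourth corner of the face containing $s,t,p$. There are three cases.

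If $q$ is vacant, replace $st$ by $spqt$. By \eqref{eq:flip}, $\tau$ is still odd. Its first edge now lies in the wall, so $(\tau_1,\dots,\tau_k)$ is admissible.

If $tq$ is an edge of the walk, replace $stq$ by $spq$. The only site vacated is $t$, and $t\ne\tau_k$ by (1). We conclude in the same way.

Otherwise $q$ is occupied and $tq$ is not an edge of the walk. If $tq$ is odd, it is a gate. If it is even, then so are $stq$ and $spq$, and therefore $q$ is a start. The walk uses neither $qp$ nor $qt$, so it uses the edge from $q$ to $t'=2q-t$. Repeat the argument with $(q,t')$ in place of $(s,t)$. This examines the next face around $p$, in the same direction of rotation.

If three successive faces yield neither a flip nor a gate, then all four neighbors of $p$ are starts. In particular $\tau_2$ is occupied, so $k=2$, and the arc $(\tau_2,p,\tau_2)$ is odd. This is absurd.
\end{proof}

We use the lemma to obtain an estimate in a single box. Let $K$ be a large integer and $\rho=\lceil(\log K)^{2/3}\rceil$. Put $Q_j(z)=z+[-j,j]^2$, and let $\mathcal Z$ be the set of $z\in K\Z^2$ such that $Q_K(z)$ meets $G$. Call $z\in\mathcal Z$
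\begin{itemize}
\item \emph{empty} if $\go$ does not meet $Q_{3K}(z)$;
\item \emph{wide} if it is not empty and some site of $\Go\cap Q_{3K}(z)$ is at distance at least $\rho$ from $\go$;
\item \emph{leaky} if it is neither empty nor wide and a vacant $*$-path in $Q_{2K}(z)$ joins $Q_K(z)$ to $\partial Q_{2K}(z)$.
\end{itemize}
These events depend only on the edges in $Q_{4K}(z)$. Until $K$ is fixed, constants do not depend on it.

\begin{lemma}\label{lem:block}
Let $\varepsilon>0$. For all large enough $K$, and $N$ large in terms of $K$, every $z\in\mathcal Z$ satisfies
\[
\PP^{Q_{4K}(z)}(z\text{ is wide or leaky})\le\varepsilon .
\]
\end{lemma}

\begin{proof}
We omit $z$ from the notation, and all probabilities are conditional.

\emph{Step 1: Wide boxes.} The set $\Go\cap Q_{3K}$ is connected by Lemma~\ref{lem:geom}(a). So if $z$ is wide, this set contains a site $y$ at distance exactly $\rho$ from $\go$. Let $y'\in\go$ realize the distance. There are at most $CK^2\rho$ choices of $(y,y')$. Lemma~\ref{lem:geom}(e) gives a square $V\subset\Go$ of side $\lfloor\rho/3\rfloor$ next to $y$, and this square is unvisited. Let $A$ consist of $\partial V$ and a geodesic in $\Go$ from $\partial V$ to $y'$. By Proposition~\ref{prop:fill}(a), the probability that $z$ is wide is at most
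\[
CK^2\rho\,\exp\big(-f\lfloor\rho/3\rfloor^2+C\rho\big),
\]
which tends to zero as $K\to\infty$.

\emph{Step 2: Short odd arcs.} Fix sites $u_0\in Q_K$ and $v_0\in\partial Q_{2K}$ of $G$. Let $u,v$ be the faces with these lower left corners. Let $E$ be the event that $z$ is leaky and a vacant $*$-path joins $u_0$ to $v_0$. On $E$, some dual path from $u$ to $v$ crosses only edges with a vacant endpoint. Thus \emph{a walk in $E$ has no gate}.

Let $J$ be the set of multiples $j$ of $20\rho$ in $[K+20\rho,2K-20\rho]$ for which $\partial Q_j$ is at distance at least $20\rho$ from $a$ and $b$. Then $|J|\ge cK/\rho$. Take $\g\in E$ and $j\in J$. Every site of the circuit $\partial Q_j$ is within distance $\rho$ of an occupied site. For sites of $\Go$ this holds because $z$ is neither empty nor wide, and for the others it follows from Lemma~\ref{lem:geom}(b).

Fix a shortest path from each site of the circuit to an occupied site. Each edge of the circuit, together with the two paths attached to it, is an arc of length at most $3\rho$. The circuit surrounds $u$ but not $v$, so the parities of these arcs sum to one. Choose an odd one and call it $\sigma_j$.

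\emph{Step 3: Five pinches.} Choose five elements of $J$, and apply Lemma~\ref{lem:pinch} successively to the five arcs $\sigma_j$. Their neighborhoods $\sigma_j^2$ are disjoint. By \eqref{eq:flip}, each application leaves the remaining arcs odd and preserves the gates already made. The final walk $\g'$ has a gate in each of the five neighborhoods, and agrees with $\g$ on edges not in them. Since $\g$ had no gate, \eqref{eq:flip} also shows that every gate of $\g'$ touches one of them. So $\g'$ has at most $C\rho$ gates in all.

Given $\g'$, each of the five arcs is a walk of length at most $3\rho$ passing within distance two of a gate. There are at most $e^{C\rho}$ possibilities for these arcs, and they determine the five elements of $J$. There are at most $e^{C\rho}$ possibilities for the former states of the edges in their neighborhoods, and these determine $\g$. The weights of $\g$ and $\g'$ differ by a factor of at most $e^{C\rho}$, and all changes are in $Q_{4K}$. Hence
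\[
\binom{|J|}5\,\PP^{Q_{4K}}(E)\le e^{C\rho}.
\]
Summing over the at most $CK^3$ pairs $(u_0,v_0)$, we find that $z$ is leaky with probability at most $K^{-2}e^{C\rho}$. This also tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail}(ii)]
Call $z\in\mathcal Z$ \emph{bad} if it is empty, wide or leaky. Connectivity in $\mathcal Z$ refers to $*$-adjacency in the lattice $K\Z^2$. Let $S$ be a vacant $*$-component with $|S|\ge s>(4K+1)^2$. If $Q_K(z)$ meets $S$, then $S$ leaves $Q_{2K}(z)$, so $z$ is bad. Thus the bad sites have a component $\mathcal A$ of size $n\ge s/(2K+1)^2$.

Suppose that $\go\ne\emptyset$. Either $\mathcal A=\mathcal Z$, or $\mathcal A$ has a neighbor which is not empty. In both cases $\go$ meets $Q_{4K}(z)$ for some $z\in\mathcal A$. Fix $\mathcal A$ and its subset of empty sites. There are at most $N^2e^{Cn}$ choices.

If at least $n/2$ sites of $\mathcal A$ are wide or leaky, select $n/162$ or more of them with disjoint boxes $Q_{4K}$. By Lemma~\ref{lem:block} and successive conditioning, this case has probability at most $\varepsilon^{n/162}$.

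Otherwise at least $n/2$ sites are empty. By Lemma~\ref{lem:geom}(b) and (e), we can fix a $K\times K$ square $V_z\subset\Go\cap Q_{3K}(z)$ for each $z\in\mathcal A$. The union $V$ of the squares of the empty sites is unvisited, and $|V|\ge K^2n/98$. Choose a site $y\in\go$ in one of the boxes $Q_{4K}(z)$, $z\in\mathcal A$, in at most $CK^2n$ ways. Let $A$ consist of all the $\partial V_z$, of geodesics in $\Go$ joining those of neighboring sites, and of a geodesic in $\Go$ from the nearest one to $y$. Then $A$ is connected, contains $\partial V$, meets $\g$, and has size at most $CKn$. So Proposition~\ref{prop:fill}(a) applies.

With \eqref{eq:enter}, the probability in (ii) is therefore at most
\[
e^{-cN^2}+N^2\sum_{n\ge s/(2K+1)^2}e^{Cn}\Big(\varepsilon^{n/162}+CK^2n\,e^{-fK^2n/98+CKn}\Big).
\]
Fix $\varepsilon$ small and then $K$ large, so that the $n$th summand is at most $e^{-n}$. We may assume that $s\le|G|\le CN^2$, and (ii) follows.
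\end{proof}

It remains to show that the constant $2/f$ can fail without thickening. The reason is that a hole becomes cheaper when thin branches of the walk run through it.

\begin{proof}[Proof of Proposition~\ref{prop:strict}]
\emph{Step 1: A bound on $f$.} Up to a factor $e^{O(n)}$, the weight of an element of $\cF(\Lambda_n)$ is a product over interior sites, with factor $1$ for degree zero and $x$ for degree two. Fix the vertical edges below a row, and sum over the edges in the row and just above it. The sum is given by a product of the matrices
\[
\begin{pmatrix}1&x\\x&x\end{pmatrix}\quad\text{or}\quad\begin{pmatrix}x&x\\x&0\end{pmatrix},
\]
according as the edge below the site is absent or present. The indices record the edges to the left and right of the site. Both matrices have norm at most $1+\varphi x$, where $\varphi=(1+\sqrt5)/2$. Summing row by row gives $f\le\log(1+\varphi x)$. For $x\ge70$ it follows that
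\[
w:=x^2e^{-2f}>3/8 .
\]

\emph{Step 2: Thin branches.} A \emph{bead} is one of the following two objects:
\begin{itemize}
\item a single face, whose row is the exit row;
\item a face with a column of $h\ge2$ faces attached to its right side, in one of $h$ positions, together with a choice of exit row among the $h$ rows of the column.
\end{itemize}
Beads are strung from left to right, each starting in the exit row of the previous one. Give each face weight $w$. Since
\[
\frac38\Big(1+\sum_{h\ge2}h^2(3/8)^h\Big)=\frac38\Big(1+\frac{264}{125}-\frac38\Big)>1,
\]
some finite set of beads has total weight greater than one. The weight of strings of $j$ such beads grows exponentially in $j$, whereas their width, vertical displacement and area take polynomially many values. Hence there is a set $\mathcal C$ of strings, with common width $\ell$, displacement and area $\alpha$, such that $|\mathcal C|w^\alpha=e^\eta$ with $\eta>0$.

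Concatenate $k$ strings, taken alternately from $\mathcal C$ and from its reflection in a horizontal line. This gives $|\mathcal C|^k$ distinct shapes. They all fit in a strip of $H$ rows of sites whose top and bottom rows they avoid, with $H$ independent of $k$. No two adjacent columns of a shape both have height greater than one. Its boundary is therefore a self-avoiding polygon with $2k\alpha+2$ sites, and these sites form an interval on each vertical lattice line that they meet. Delete the leftmost vertical edge to obtain a path.

\emph{Step 3: A cheaper hole.} In a square $\Lambda$ of side $n$, stack $n/H-O(1)$ such strips within the rows of $\Lambda'$. Put a path in each, with its ends on the left side of $\Lambda$. Take $k=n/\ell-O(1)$ so that the last column of $\Lambda'$ stays free. Let $\cG\subset\cF(\Lambda)$ be the resulting family, and put $\beta=1/(\ell H)$.

For every member of $\cG$, the unvisited sites of $\Lambda'$ are connected: move vertically to a free row, and then along it to the last column. Their number is at least $s_n=(1-2\alpha\beta)n^2-O(n)$, and $1-2\alpha\beta>0$ because of the free rows. Moreover $Y(\cG)\ge\exp((\eta+2f\alpha)\beta n^2-O(n))$. So the bound in Proposition~\ref{prop:fill}(b) satisfies
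\[
q\ge\exp\big(-fs_n+\eta\beta n^2-O(n)\big)\ge e^{-f's_n}
\]
for some $f'\in(0,f)$ and all large $n$. Take $f''\in(f',f)$, and choose $n$ with $s_n\sim(2/f'')\log N$. By \eqref{eq:trials}, $M^1\ge s_n$ with probability tending to one.
\end{proof}

\section{Questions}\label{sec:questions}

Sewing determines probabilities only up to a factor exponential in the boundary. This suffices for Theorem~\ref{thm:sharp}, because thickening penalizes holes with a long boundary. Without thickening, the boundary of a hole may be comparable to its volume.

\begin{problem}
For $d=2$ and $x>1/\mu$, does $M_\delta^1/\log(1/\delta)$ converge in probability?
\end{problem}

The proof of Theorem~\ref{thm:bare} relies on planarity, and for $d\ge3$ and $\xi<\xi_0$ we have proved only the lower bound on $M^\xi_\delta$. We expect that some thickening is necessary there when $x$ is close to $1/\mu$.

\begin{problem}
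For $d\ge3$ and $x$ slightly larger than $1/\mu$, does $\DD_\delta\setminus\g_\delta$ have a component of size comparable to $|\DD_\delta|$?
\end{problem}

\end{document}
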